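\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\nn}{{\mathbb N}}
\newcommand{\calx}{{\mathcal X}}
\newcommand{\caly}{{\mathcal Y}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{\bf Homological and cohomological dimension\\ of uncountable torsionfree groups}
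\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integral cohomological dimension of a countable group exceeds its
homological dimension by at most one. We show that this fails for uncountable
groups, by constructing a torsionfree group of cardinality $\aleph_1$ with
homological dimension $3$ and cohomological dimension $5$. More generally, the
bound $\cd \Gamma \le \hd \Gamma + n+1$ of Jensen and Osofsky for groups of
cardinality $\aleph_n$ is attained over $\zz$ whenever
$\aleph_n \le 2^{\aleph_0}$. We also give an explicit group whose cohomological
dimension is $7$ if the continuum hypothesis holds and $8$ otherwise.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}\label{sec: intro}

Let $\Gamma$ be a group and $R$ a non-zero commutative ring. The
\emph{homological dimension} $\hd_R\Gamma$ and the \emph{cohomological
dimension} $\cd_R\Gamma$ are the flat and the projective dimension of the
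trivial $R\Gamma$-module $R$. We omit $R$ if it is $\zz$. It is classical that
\begin{equation}\label{eq: countable}
\hd_R \Gamma ~\le~ \cd_R \Gamma ~\le~ \hd_R \Gamma + 1
\end{equation}
holds for countable $\Gamma$ \cite[Theorem 4.6]{Bieri}. For a group of
cardinality $\aleph_n$, results of Jensen \cite{Jensen} and Osofsky
\cite{Osofsky70} on flat modules give the weaker estimate
\begin{equation}\label{eq: JO}
\cd_R \Gamma ~\le~ \hd_R \Gamma + n + 1.
\end{equation}
This paper deals with the question whether \eqref{eq: countable} holds for all
groups in the basic case $R = \zz$, and, if it does not, whether \eqref{eq: JO}
is sharp there. As far as we know, no group with $\cd\Gamma > \hd\Gamma+1$ has
been found before.

The familiar sources of large projective dimension do not provide one:
\begin{enumerate}
\item A locally finite group of cardinality $\aleph_n$ has $\hd_\qq = 0$, and
Holt \cite{Holt} conjectured that it has $\cd_\qq = n+1$. Kropholler and Thomas
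\cite{KT} proved the consistency of this conjecture. Many cases, including
$n=1$, are established in \cite{DKLT} and the papers cited there. These are
the closest earlier results. However, a group with torsion has infinite
homological dimension over $\zz$;

\item Osofsky \cite{Osofsky68} showed that the projective dimension of a field
of real rational functions over the polynomial ring depends on the size of the
continuum. Commutative group rings admit no such phenomenon for the trivial
module, since an abelian group with $\hd < \infty$ is torsionfree of finite rank
and hence countable.
\end{enumerate}

Our main result is the following.

\begin{theorem}\label{the: main}
Let $\mu$ be an ordinal with $\aleph_\mu \le 2^{\aleph_0}$. Then there is a
torsionfree group $G$ of cardinality $\aleph_\mu$ such that for every integer
$n \ge 1$ and every non-zero commutative ring $R$
\begin{align*}
\hd_R (G^n \times \qq) & ~=~ 2n+1;\\
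\cd_R (G^n \times \qq) & ~=~ 2n+2+\min\{\mu,n\}.
\end{align*}
\end{theorem}

Taking $\mu = n$ we obtain:

\begin{corollary}\label{cor: main}
\begin{enumerate}
\item There is a torsionfree group $\Gamma$ of cardinality $\aleph_1$ with
$\hd\Gamma = 3$ and $\cd\Gamma = 5$;
\item If $n \ge 1$ and $\aleph_n \le 2^{\aleph_0}$, then there is a torsionfree
group $\Gamma$ of cardinality $\aleph_n$ with $\hd\Gamma = 2n+1$ and
$\cd\Gamma = \hd\Gamma + n+1$.
\end{enumerate}
\end{corollary}

Assertion (a) needs no set-theoretic hypothesis. It shows that
\eqref{eq: countable} fails over $\zz$ at the first uncountable cardinal, and by
as much as \eqref{eq: JO} permits. For $n \ge 2$ the hypothesis in (b) is
independent of ZFC, and we do not know whether it can be removed.

Here is the idea of the construction. We glue many copies of one
$2$-dimensional group $K$ along a countable subgroup $B$. Each copy kills a part
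of $H_2(B;M)$. A subgroup of small cardinality misses one of the copies, and this
is what raises the cohomological dimension. The difficulty is that any linear
relation between the classes killed by different copies produces a class in
$H_3$, so that the homological dimension would rise as well. We choose $K$ so
that the classes which it kills satisfy eigenvector equations for many elements
of $K$. By varying the embedding $B \to K$ we can then force the classes killed
by different copies to satisfy incompatible equations for the elements of $B$.
They become linearly independent, simultaneously for all coefficient modules
$M$.

Section \ref{sec: review} collects the homological algebra which we need. The
group $K$ is built in Section \ref{sec: block} from the complement of the
Borromean rings. In Section \ref{sec: amalgams} we form the amalgams and prove
Theorem \ref{the: main}. Section \ref{sec: examples} contains explicit cases and
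describes the limits of the method. The sections are:\\[1mm]
\begin{tabular}{ll}
\ref{sec: intro}. & Introduction\\
\ref{sec: review}. & Review of Dimensions of Groups\\
\ref{sec: block}. & The Building Block\\
\ref{sec: amalgams}. & Amalgams over Almost Disjoint Families\\
\ref{sec: examples}. & Examples\\
 & References
\end{tabular}

\section{Review of Dimensions of Groups}\label{sec: review}

Modules are left modules, $k$ denotes a field, and $\otimes$ means $\otimes_k$.
We use the following facts from \cite{Bieri} and \cite{Brown} freely. The numbers
$\hd_R$ and $\cd_R$ do not increase on passing to subgroups and are subadditive
on direct products. Both are $q$ for $\zz^q$. They agree for a group with a
finite classifying space. A group of finite dimension over $\zz$ is torsionfree.
If $k$ is a residue field of $R$, then base change of resolutions gives
\begin{equation}\label{eq: rings}
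\hd_k\Gamma \le \hd_R\Gamma \le \hd\Gamma, \qquad
\cd_k\Gamma \le \cd_R\Gamma \le \cd\Gamma.
\end{equation}

The theorem of Jensen and Osofsky \cite{Jensen}, \cite{Osofsky70} says that a
flat module which has a presentation with at most $\aleph_n$ generators and
relations has projective dimension at most $n+1$. Applied to the appropriate
syzygy in the standard resolution, it yields \eqref{eq: JO}.

If $\Gamma$ is the fundamental group of a possibly infinite tree of groups with
vertex groups $\Gamma_v$ and edge groups $\Gamma_e$, there is for every
$\zz\Gamma$-module $M$ a Mayer-Vietoris sequence \cite[VII.9]{Brown}
\begin{equation}\label{eq: MV}
\cdots \to H_{q+1}(\Gamma;M) \to \bigoplus_e H_q(\Gamma_e;M) \to
\bigoplus_v H_q(\Gamma_v;M) \to H_q(\Gamma;M) \to \cdots .
\end{equation}
There is a similar sequence in cohomology, with products in place of sums.

\begin{lemma}\label{lem: corner}
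Let $H$ be a group with a finite classifying space and $\cd_k H \le q$. Let $A$
be a group with $\cd_k A \le r$. For a $kH$-module $M$ and a $kA$-module $N$
there is an isomorphism
$$H^{q+r}(H \times A;M \otimes N) ~\cong~ H^r\bigl(A;H^q(H;M) \otimes N\bigr).$$
It is compatible with restriction to subgroups of $H$ which have a finite
classifying space.
\end{lemma}

\begin{proof}
Since $k$ has a resolution by finitely generated free $kH$-modules, we have
$H^j(H;M \otimes N) = H^j(H;M) \otimes N$. The Lyndon-Hochschild-Serre spectral
sequence of $H \to H \times A \to A$ is concentrated in the rectangle
$0 \le i \le r$, $0 \le j \le q$. Hence its abutment in degree $q+r$ is naturally
isomorphic to $E_2^{r,q}$.
\end{proof}

\begin{lemma}\label{lem: rationals}
We have $\hd \qq = 1$, $\cd\qq = 2$ and $\cd_k(\zz^q \times \qq) = q+2$ for
$q \ge 0$.
\end{lemma}

\begin{proof}
As $\qq$ is a directed union of infinite cyclic groups, $\hd\qq = 1$. So
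$\cd\qq \le 2$ by \eqref{eq: countable}. The group ring $k[\qq]$ is a commutative
domain, and therefore its projective ideals are finitely generated. The
augmentation ideal is not finitely generated, because the group $\qq$ is not.
This shows $\cd_k\qq = \cd\qq = 2$. Now apply Lemma \ref{lem: corner} with
$H = \zz^q$ and $M = k$.
\end{proof}

The next lemma is a version of a well-known closure argument for projective
resolutions, compare \cite{Osofsky68} and \cite{Eklof}.

\begin{lemma}\label{lem: closure}
Suppose $\cd_k\Gamma \le d$. Then one can assign to every
$\sigma \in \Gamma^{d+1}$ a finite subset $\varphi(\sigma) \subseteq \Gamma$ such
that the following holds. If a subgroup $\Gamma'$ contains $\varphi(\sigma)$ for
all $\sigma \in (\Gamma')^{d+1}$, then the restriction map
$$H^d(\Gamma;L) \to H^d(\Gamma';L)$$
is surjective for every $k\Gamma$-module $L$.
\end{lemma}

\begin{proof}
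Let $C_q = k[\Gamma^{q+1}]$ be the homogeneous standard resolution. By assumption
$C_d/\partial C_{d+1}$ is projective. Hence $\partial C_{d+1}$ is a direct summand
of $C_d$ and is projective. Composing a projection onto it with a section of
$\partial$, we get a $k\Gamma$-map $h \colon C_d \to C_{d+1}$ with
$\partial h \partial = \partial$ on $C_{d+1}$. Let $\varphi(\sigma)$ be the set of
all entries of the tuples which occur in $h(\sigma)$.

Given $\Gamma'$, let $C'_q \subseteq C_q$ be spanned by the tuples whose entries
lie in a single coset $g\Gamma'$. Then $C'_*$ is induced from the standard
resolution of $\Gamma'$, and the inclusion $C'_* \to C_*$ induces the restriction
map. Each $C'_q$ is a direct summand of $C_q$. The hypothesis on $\Gamma'$
implies $h(C'_d) \subseteq C'_{d+1}$.

Let $f \colon C'_d \to L$ be a cocycle. Extend it to a $k\Gamma$-map
$\tilde f \colon C_d \to L$ and put $f_1 = \tilde f \circ (\id - \partial h)$.
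Then $f_1 \partial = \tilde f \circ (\partial - \partial h\partial) = 0$. On
$C'_d$ we have $f_1 = f - f\partial h = f$. So $f_1$ is a cocycle extending $f$.
\end{proof}

\section{The Building Block}\label{sec: block}

Let $Y$ be a compact connected oriented $3$-manifold whose boundary consists of
three tori and whose interior has a complete hyperbolic metric of finite volume.
The exterior of the Borromean rings will do \cite[Chapter 3]{Thurston}. Put
$W = \pi_1(Y)$. Choose paths from the base point to the boundary components, and
let $T_0,T_1,T_2 \subseteq W$ be the resulting peripheral subgroups. Each is
isomorphic to $\zz^2$. The manifold $Y$ is aspherical and has the homotopy type
of a finite $2$-complex.

Let $M$ be a $\zz W$-module. Using the boundary orientation, we identify
$H_2(T_i;M)$ with the invariants $M^{T_i}$ by Poincar\'e duality. Write
$j_i \colon M^{T_i} \to H_2(W;M)$ for the map induced by the inclusion. Under
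Poincar\'e-Lefschetz duality with local coefficients the boundary map
$H_3(Y,\partial Y;M) \to H_2(\partial Y;M)$ becomes, up to sign, the restriction
map $H^0(Y;M) \to H^0(\partial Y;M)$. The exact sequence of the pair therefore
shows for $m_i \in M^{T_i}$
\begin{equation}\label{eq: duality}
j_0m_0 + j_1m_1 + j_2m_2 = 0 \quad \Longleftrightarrow \quad
m_0 = m_1 = m_2 \in M^W.
\end{equation}

\begin{definition}\label{def: K}
Let $\widehat T_1$ and $\widehat T_2$ be copies of $\zz^2$ which contain $T_1$
with index $2$ and $T_2$ with index $3$ respectively. Fix
$x \in \widehat T_1 - T_1$ and $y \in \widehat T_2 - T_2$. Define
$$K ~=~ \widehat T_1 \ast_{T_1} W \ast_{T_2} \widehat T_2 .$$
For a $\zz K$-module $M$ put
$$E(M) ~=~ \{m \in M^W \mid (1+x)m = 0 \text{ and } (1+y+y^2)m = 0\}
~\subseteq~ M^{T_0}.$$
\end{definition}

\begin{lemma}\label{lem: K}
\begin{enumerate}
\item\label{K: dim} The group $K$ has a finite classifying space, and
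$\hd K = \cd K = 2$;
\item\label{K: kernel} For every $\zz K$-module $M$ the kernel of
$H_2(T_0;M) \to H_2(K;M)$ is $E(M)$;
\item\label{K: nonzero} For every field $k$ there is a $kK$-module $M$ such that
the restriction map $H^2(K;M) \to H^2(T_0;M)$ is not surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{K: dim} A finite classifying space is obtained by attaching to $Y$ the
mapping cylinders of a double and a triple covering of tori. Orient the two new
tori so that these coverings preserve the orientation. Then Poincar\'e duality
turns $H_2(T_i;M) \to H_2(\widehat T_i;M)$ into the transfer
$M^{T_i} \to M^{\widehat T_i}$. This is multiplication with $1+x$ for $i=1$ and
with $1+y+y^2$ for $i=2$. All vertex and edge groups have dimension $2$. So
\eqref{eq: MV} shows $H_q(K;M) = 0$ for $q \ge 4$ and gives an exact sequence
$$0 \to H_3(K;M) \to M^{T_1} \oplus M^{T_2} \xrightarrow{\psi}
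H_2(W;M) \oplus M^{\widehat T_1} \oplus M^{\widehat T_2} \to H_2(K;M),$$
where
$$\psi(m_1,m_2) ~=~ \bigl(j_1m_1 + j_2m_2,\, -(1+x)m_1,\, -(1+y+y^2)m_2\bigr).$$
By \eqref{eq: duality} with $m_0 = 0$ the map $\psi$ is injective. Hence
$\hd K \le 2$. Equality holds since $K$ contains $\zz^2$, and $\cd K = \hd K$
because the classifying space is finite.
\\[2mm]
\eqref{K: kernel} An element $m \in M^{T_0}$ lies in the kernel if and only if
$(j_0m,0,0) = \psi(m_1,m_2)$ for some $m_1,m_2$. By \eqref{eq: duality} the first
coordinate of this equation says $m = -m_1 = -m_2 \in M^W$. The other two then
say $(1+x)m = 0$ and $(1+y+y^2)m = 0$.
\\[2mm]
\eqref{K: nonzero} Let $I \subseteq kK$ be the left ideal generated by $1+x$,
$1+y+y^2$ and all $w-1$ for $w \in W$. We first show $1 \notin I$.

In the Bass-Serre tree of $K$ the neighbours of the vertex $g\widehat T_1$ are
$gW$ and $gxW$, and the neighbours of $g\widehat T_2$ are $gW$, $gyW$ and $gy^2W$.
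We define a function $f \colon K/W \to k$ by induction on the distance from the
vertex $W$, beginning with $f(W) = 1$. A vertex $g\widehat T_i$ has exactly one
neighbour $v$ which is closer to $W$, and one or two further neighbours. Give
one of the further neighbours the value $-f(v)$, and the other, if it exists, the
value $0$. Since the graph is a tree, this defines $f$ exactly once on each
element of $K/W$. The values of $f$ on the neighbours of any $g\widehat T_i$ add
up to zero. Hence the linear form $kK \to k$, $g \mapsto f(gW)$ vanishes on $I$
and sends $1$ to $1$.

Put $M_0 = kK/I$. The class of $1$ is a non-zero element of $E(M_0)$. By
\eqref{K: kernel} the map $H_2(T_0;M_0) \to H_2(K;M_0)$ is not injective. Its
$k$-linear dual is the restriction map for $M = \hom_k(M_0,k)$, which is therefore
not surjective.
\end{proof}

An element of $E(M)$ is fixed by $W$. So it satisfies the equations in Definition
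\ref{def: K} also for all $W$-conjugates of $x$ and $y$. We next show that many of
these conjugates are free over $T_0$. Let $\nn = \{1,2,\ldots\}$.

\begin{lemma}\label{lem: free}
There are $W$-conjugates $u_j$ of $x$ and $v_j$ of $y$ for $j \in \nn$ such that
$T_0$ and all the infinite cyclic groups $\langle u_j\rangle$ and
$\langle v_j\rangle$ generate their free product in $K$.
\end{lemma}

\begin{proof}
For $l \in \nn$ put $i(l) = 1$ if $l$ is odd and $i(l) = 2$ if $l$ is even. We
first use Klein's ping-pong argument to find $w_l \in W$ such that the groups
$$P_0 = T_0, \qquad P_l = w_lT_{i(l)}w_l^{-1} \quad (l \in \nn)$$
generate their free product $U$ in $W$.

The lattice $W$ acts on the Riemann sphere $S^2$. All orbits are dense, and $W$
contains a loxodromic element $\gamma$, with attracting and repelling fixed points
$\gamma^+$ and $\gamma^-$. Each $T_i$ is conjugate in $PSL_2(\cc)$ to a discrete
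group of translations of $\cc$. So there is a non-empty open disk $D_i$ with
$tD_i \cap D_i = \emptyset$ for all $t \in T_i - \{1\}$. Put $O_0 = S^2 - D_0$ and
choose pairwise disjoint non-empty open disks $O_l \subseteq D_0$ for $l \in \nn$.
Given $l \in \nn$, choose $a,b \in W$ with $a\gamma^+ \in O_l$ and
$b^{-1}\gamma^- \in D_{i(l)}$. For large $N$ the element $w_l = a\gamma^Nb$ maps
the compact set $S^2 - D_{i(l)}$ into $O_l$. For $t \in P_l - \{1\}$ we get
$$t(S^2 - O_l) ~\subseteq~ t\,w_lD_{i(l)} ~\subseteq~ S^2 - w_lD_{i(l)}
~\subseteq~ O_l .$$
The inclusion $t(S^2 - O_l) \subseteq O_l$ also holds for $l = 0$. Consider a
non-empty reduced word in the groups $P_l$ whose first letter lies in $P_{l_1}$.
If $l'$ is an index which does not occur in the word, then the word maps $O_{l'}$
into $O_{l_1}$. Hence it is non-trivial, as required.

Now put $\widehat P_0 = P_0$ and $\widehat P_l = w_l\widehat T_{i(l)}w_l^{-1}$ for
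$l \in \nn$. We claim that these groups generate their free product in $K$. Let
$g$ be a non-empty reduced word in the groups $\widehat P_l$. If each letter lies
in the corresponding subgroup $P_l$, then $g \ne 1$ by the first step. Otherwise
write the letters which do not, from left to right, as
$$w_{\lambda_e}z_ew_{\lambda_e}^{-1}, \qquad
z_e \in \widehat T_{i(\lambda_e)} - T_{i(\lambda_e)}, \quad e = 1,\ldots,q.$$
For $0<e<q$ let $p_e \in U$ be the possibly empty subword between the $e$-th and
the $(e+1)$-th of them. Then
$$g ~=~ c_0z_1c_1 \cdots z_qc_q$$
with $c_e \in W$, where $c_e = w_{\lambda_e}^{-1}p_ew_{\lambda_{e+1}}$ for
$0<e<q$. Suppose $g = 1$. By the normal form theorem for graphs of groups
\cite[I.5.2]{Serre} there is an index $0<e<q$ with
$i(\lambda_e) = i(\lambda_{e+1})$ and $c_e \in T_{i(\lambda_e)}$. This implies
$p_eP_{\lambda_{e+1}}p_e^{-1} = P_{\lambda_e}$. In the free product $U$ this
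forces $\lambda_e = \lambda_{e+1}$ and $p_e \in P_{\lambda_e}$. So the reduced word
$p_e$ is empty or is a single letter from $P_{\lambda_e}$. In both cases the word
$g$ is not reduced, a contradiction. This proves the claim.

Finally take $u_j = w_{2j-1}xw_{2j-1}^{-1}$ and $v_j = w_{2j}yw_{2j}^{-1}$.
\end{proof}

\section{Amalgams over Almost Disjoint Families}\label{sec: amalgams}

Let $F$ be the free group with basis $\{s_j \mid j \in \nn\}$ and put
$B = T_0 \ast F$. Then $\cd B = 2$, and the inclusion of $T_0$ identifies
$H_2(B;M)$ with $H_2(T_0;M) = M^{T_0}$. For a subset $X \subseteq \nn$ define
$\iota_X \colon B \to K$ to be the inclusion on $T_0$ and
$$\iota_X(s_j) ~=~
\begin{cases} u_j & \text{if } j \in X;\\ v_j & \text{if } j \notin X. \end{cases}$$
This homomorphism is injective by Lemma \ref{lem: free}.

A set $\calx$ of infinite subsets of $\nn$ is called an \emph{almost disjoint
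family} if any two distinct members have finite intersection. There is a standard
one of cardinality $2^{\aleph_0}$. Namely, identify $\nn$ with the set of finite
words in $0$ and $1$, and take for each infinite word the set of its finite
initial segments. We denote this family by $\calx_{\rm bin}$.

\begin{definition}\label{def: G}
Let $\calx$ be an almost disjoint family. For $X \in \calx$ let $K_X$ be a copy of
$K$. Define $G(\calx)$ to be the free product of the groups $K_X$, amalgamated
over $B$ by means of the embeddings $\iota_X \colon B \to K_X$. Put
$G(\emptyset) = B$.
\end{definition}

Thus $G(\calx)$ is the fundamental group of a star-shaped tree of groups with $B$
at the centre and on all edges. It has cardinality $\max\{|\calx|,\aleph_0\}$. For
$\caly \subseteq \calx$ the group $G(\caly)$ is a subgroup of $G(\calx)$, and every
element of $G(\calx)$ lies in $G(\caly)$ for some finite $\caly$. For
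$X \in \calx - \caly$ we have
$G(\caly \cup \{X\}) = G(\caly) \ast_B K_X$.

\begin{theorem}\label{the: hd}
For every almost disjoint family $\calx$ we have $\hd G(\calx) = 2$ and
$\cd G(\calx) \le 3$.
\end{theorem}

\begin{proof}
Put $G = G(\calx)$. All vertex and edge groups have cohomological dimension $2$,
so the Mayer-Vietoris sequence gives $\cd G \le 3$. Since $G$ contains $\zz^2$, it
remains to show $H_3(G;M) = 0$ for every $\zz G$-module $M$.

Let $E_X \subseteq M^{T_0}$ be the group $E(M)$ of Definition \ref{def: K}, formed
with the action of $K_X$ on $M$. By \eqref{eq: MV} and Lemma \ref{lem: K}
\begin{align*}
H_3(G;M) & ~\cong~ \ker\Bigl(\bigoplus_{X \in \calx} H_2(B;M) \to
H_2(B;M) \oplus \bigoplus_{X \in \calx} H_2(K_X;M)\Bigr)\\
& ~=~ \Bigl\{(m_X) \in \bigoplus_{X \in \calx} E_X ~\Big|~
\sum_{X \in \calx} m_X = 0 \text{ in } M\Bigr\}.
\end{align*}
Consider $m \in E_X$ and $w$ in the copy of $W$ in $K_X$. Since $w$ fixes $m$, we
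have $(1+wxw^{-1})m = w(1+x)m = 0$, and similarly for $y$. The definition of
$\iota_X$ now gives
\begin{equation}\label{eq: eigen}
(1+s_j)m = 0 \quad \text{for } j \in X, \qquad
(1+s_j+s_j^2)m = 0 \quad \text{for } j \notin X.
\end{equation}
Put $\theta_j = 1+s_j+s_j^2 = 1 + s_j(1+s_j) \in \zz G$. By \eqref{eq: eigen} the
element $\theta_j$ acts on $E_X$ as the identity if $j \in X$ and as zero if
$j \notin X$.

Suppose $m_0 + m_1 + \cdots + m_q = 0$ with $m_i \in E_{X_i}$ for distinct
$X_0,\ldots,X_q \in \calx$. The set $X_0$ is infinite and meets each of
$X_1,\ldots,X_q$ in a finite set. So there is $j \in X_0$ which lies in none of
$X_1,\ldots,X_q$. Applying $\theta_j$ to the equation yields $m_0 = 0$. By symmetry
all $m_i$ vanish.
\end{proof}

Although $G(\calx)$ has homological dimension $2$, it contributes $3$ to the
cohomological dimension of its product with any group of smaller cardinality.

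\begin{theorem}\label{the: cd}
Let $k$ be a field and let $A$ be a group with $\cd_k A = r < \infty$. Let $\calx$
be an almost disjoint family with $|\calx| > \max\{|A|,\aleph_0\}$. Then
$$\cd_k\bigl(G(\calx) \times A\bigr) ~=~ r+3.$$
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{the: hd}. For $\caly \subseteq \calx$
write $\Gamma(\caly) = G(\caly) \times A$. Put $\Gamma = \Gamma(\calx)$, $d = r+2$
and $\kappa = \max\{|A|,\aleph_0\}$. We assume $\cd_k\Gamma \le d$ and derive a
contradiction.

Let $\varphi$ be as in Lemma \ref{lem: closure}. We construct subfamilies
$\emptyset = \caly_0 \subseteq \caly_1 \subseteq \cdots$ of $\calx$ of cardinality
at most $\kappa$. Given $\caly_t$, the sets $\varphi(\sigma)$ for
$\sigma \in \Gamma(\caly_t)^{d+1}$ contain at most $\kappa$ elements altogether. So
we can choose $\caly_{t+1}$ such that they all lie in $\Gamma(\caly_{t+1})$. Let
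$\caly$ be the union of the $\caly_t$. Then $\Gamma' = \Gamma(\caly)$ satisfies the
hypothesis of Lemma \ref{lem: closure}. Since $|\caly| \le \kappa < |\calx|$, there
is $X \in \calx - \caly$. Identify $K_X$ with $K$ and put
$$\Gamma'' ~=~ \Gamma(\caly \cup \{X\}) ~=~
\Gamma' \ast_{B \times A} (K \times A).$$

Let $L$ be a $k\Gamma$-module. We claim that the restriction map
\begin{equation}\label{eq: res}
H^d(K \times A;L) \to H^d(T_0 \times A;L)
\end{equation}
is surjective. As $\cd_k\Gamma'' \le d$, we have the exact Mayer-Vietoris sequence
$$H^d(\Gamma';L) \oplus H^d(K \times A;L) \to H^d(B \times A;L) \to 0.$$
By Lemma \ref{lem: closure} every class in $H^d(\Gamma';L)$ is restricted from
$\Gamma$. Its restriction to $B \times A$ is therefore also restricted from
$K \times A$. Hence $H^d(K \times A;L) \to H^d(B \times A;L)$ is surjective. The
Mayer-Vietoris sequence of $B \times A = (T_0 \times A) \ast_A (F \times A)$ and
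the vanishing of $H^d(A;L)$ show that
$H^d(B \times A;L) \to H^d(T_0 \times A;L)$ is surjective. This proves the claim.

Every $k[K \times A]$-module is a direct summand of the restriction of the
$k\Gamma$-module induced from it. So \eqref{eq: res} is surjective for all
$k[K \times A]$-modules $L$.

Now take $L = M \otimes N$, where $M$ is the module from Lemma \ref{lem: K}
\eqref{K: nonzero} and $N$ is a $kA$-module with $H^r(A;N) \ne 0$. Let $V \ne 0$ be
the cokernel of $H^2(K;M) \to H^2(T_0;M)$. The functor $H^r(A;-)$ is right exact.
By Lemma \ref{lem: corner} the cokernel of \eqref{eq: res} is therefore
$H^r(A;V \otimes N)$. As $A$ acts trivially on $V$, this group has $H^r(A;N)$ as a
direct summand and is not zero. This is the desired contradiction.
\end{proof}

We can now prove Theorem \ref{the: main}.

\begin{proof}
Since $\aleph_\mu \le 2^{\aleph_0}$, there is an almost disjoint family $\calx$ of
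cardinality $\aleph_\mu$. We show that $G = G(\calx)$ has the asserted properties
for any such family. It has cardinality $\aleph_\mu$ and is torsionfree by Theorem
\ref{the: hd}. Put $\Gamma = G^n \times \qq$ and $s = \min\{\mu,n\}$. By
\eqref{eq: rings} it suffices to prove the upper bounds over $\zz$ and the lower
bounds over an arbitrary field $k$.

Theorem \ref{the: hd} and Lemma \ref{lem: rationals} give $\hd\Gamma \le 2n+1$ and
$\cd\Gamma \le 3n+2$. If $\mu < n$, then \eqref{eq: JO} gives
$\cd\Gamma \le 2n+2+\mu$. So $\cd\Gamma \le 2n+2+s$ in all cases.

The group $\Gamma$ contains $\zz^{2n+1}$, so $\hd_k\Gamma \ge 2n+1$. For
$1 \le i \le s$ choose $\calx_i \subseteq \calx$ of cardinality $\aleph_i$. Define
$$A_0 = \zz^{2(n-s)} \times \qq, \qquad A_i = G(\calx_i) \times A_{i-1}.$$
Then $A_i$ has cardinality $\aleph_i$, and $A_s$ is isomorphic to a subgroup of
$\Gamma$. We have $\cd_kA_0 = 2(n-s)+2$ by Lemma \ref{lem: rationals} and
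$\cd_kA_i = \cd_kA_{i-1}+3$ by Theorem \ref{the: cd}. Hence
$$\cd_k\Gamma ~\ge~ \cd_kA_s ~=~ 2(n-s)+2+3s ~=~ 2n+2+s.$$
This completes the proof of Theorem \ref{the: main}.
\end{proof}

\section{Examples}\label{sec: examples}

\begin{example}\label{exa: aleph1}
Let $\calx$ be an almost disjoint family of cardinality $\aleph_1$ and put
$\Gamma = G(\calx) \times \qq$. Then $H_q(\Gamma;M) = 0$ for all $q \ge 4$ and all
modules $M$. By \eqref{eq: countable} every countable subgroup of $\Gamma$ has
cohomological dimension at most $4$, and hence a $4$-dimensional classifying space
by the Eilenberg-Ganea theorem \cite[VIII.7]{Brown}. The smallest dimension of a
classifying space for $\Gamma$ is $5$.

For a field $k$ the weak and the global dimension of the ring $k\Gamma$ agree with
$\hd_k\Gamma$ and $\cd_k\Gamma$. So $k\Gamma$ has weak dimension $3$ and global
dimension $5$ in every characteristic.
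\end{example}

\begin{example}\label{exa: CH}
Let $G = G(\calx_{\rm bin})$. This group has cardinality $2^{\aleph_0}$, and its
definition does not refer to the value of this cardinal. The proof of Theorem
\ref{the: main} shows for every $n \ge 1$
$$2^{\aleph_0} \ge \aleph_n \quad \Longleftrightarrow \quad
\cd(G^n \times \qq) = 3n+2.$$
In particular $G \times G \times \qq$ has homological dimension $5$, and
$$\cd(G \times G \times \qq) ~=~
\begin{cases} 7 & \text{if } 2^{\aleph_0} = \aleph_1;\\
8 & \text{if } 2^{\aleph_0} > \aleph_1. \end{cases}$$
This is an analogue for torsionfree groups of Osofsky's theorem in
\cite{Osofsky68}.
\end{example}

\begin{example}\label{exa: unbounded}
Suppose $2^{\aleph_0} > \aleph_\omega$. Then the groups $G^n \times \qq$ of Example
\ref{exa: CH} have $\hd = 2n+1$ and $\cd = 3n+2$ for all $n \ge 1$. This hypothesis
is consistent with ZFC if ZFC is consistent. Hence no inequality
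$\cd\Gamma \le a \cdot \hd\Gamma + b$ with rational constants $a < 3/2$ and $b$ can
be proved for all groups in ZFC.
\end{example}

\begin{remark}\label{rem: limits}
The hypothesis $\aleph_\mu \le 2^{\aleph_0}$ is essential for our construction.
There are only $2^{\aleph_0}$ homomorphisms $B \to K$. If two copies of $K$ are
attached by the same embedding, the amalgam contains the double $K \ast_B K$. Let
the double act through the folding map on the module $M_0$ from the proof of Lemma
\ref{lem: K}. For $0 \ne m \in E(M_0)$ the pair $(m,-m)$ then defines a non-zero
element of $H_3(K \ast_B K;M_0)$.

Two questions therefore remain open. We do not know whether $\cd\Gamma - \hd\Gamma$
can be shown in ZFC alone to take values larger than $2$. We also do not know,
under any set-theoretic hypothesis, whether a group can have finite homological
and infinite cohomological dimension over $\zz$.
\end{remark}

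\begin{thebibliography}{99}

\bibitem{Bieri} R.~Bieri, \emph{Homological dimension of discrete groups}, second
edition, Queen Mary College Mathematics Notes, London, 1981.

\bibitem{Brown} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in
Mathematics 87, Springer, 1982.

\bibitem{DKLT} W.~Dicks, P.~H.~Kropholler, I.~J.~Leary and S.~Thomas,
\emph{Classifying spaces for proper actions of locally finite groups}, J. Group
Theory 5 (2002), 453--480.

\bibitem{Eklof} P.~C.~Eklof, \emph{Homological algebra and set theory}, Trans.
Amer. Math. Soc. 227 (1977), 207--225.

\bibitem{Holt} D.~F.~Holt, \emph{Uncountable locally finite groups have one end},
Bull. London Math. Soc. 13 (1981), 557--560.

\bibitem{Jensen} C.~U.~Jensen, \emph{On homological dimensions of rings with
countably generated ideals}, Math. Scand. 18 (1966), 97--105.

\bibitem{KT} P.~H.~Kropholler and S.~Thomas, \emph{The consistency of Holt's
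conjectures on cohomological dimension of locally finite groups}, J. London Math.
Soc. (2) 55 (1997), 76--86.

\bibitem{Osofsky68} B.~L.~Osofsky, \emph{Homological dimension and the continuum
hypothesis}, Trans. Amer. Math. Soc. 132 (1968), 217--230.

\bibitem{Osofsky70} B.~L.~Osofsky, \emph{Homological dimension and cardinality},
Trans. Amer. Math. Soc. 151 (1970), 641--649.

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Thurston} W.~P.~Thurston, \emph{The geometry and topology of
three-manifolds}, lecture notes, Princeton University, 1980.

\end{thebibliography}

\end{document}
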